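# Huckleberry's conjecture on proper ℝ-actions fails in every dimension n ≥ 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huckleberry conjectured that if ℝ acts properly by holomorphic automorphisms on a contractible bounded domain of holomorphy $D\subset\mathbb C^n$, then $D/\mathbb Z$ is Stein. Miebach and Oeljeklaus proved this for $n=2$. We construct counterexamples for every $n\ge3$. They are arbitrarily close to the unit ball and are strongly pseudoconvex except at one boundary point. The construction also gives a free proper holomorphic $\mathbb C$-action on $\mathbb C^3$ whose invariant holomorphic functions are all constant.

## 1. Introduction

The categorical quotient of a Stein space by a compact group is Stein [He]. For the simplest non-compact group, Huckleberry proposed the following; see [MO].

> **Conjecture.** Let $D\subset\mathbb C^n$ be a contractible bounded domain of holomorphy with a proper action of $\mathbb R$ by holomorphic automorphisms. Then $D/\mathbb Z$ is Stein.

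This would give a Stein quotient $D/\!/\mathbb R=(D/\mathbb Z)/\!/S^1$.

**Previous results.** The conclusion was proved for the ball by de Fabritiis and Iannuzzi [dFI], for bounded homogeneous domains by Miebach [Mi], and for crown domains by Vitali [Vi]. Miebach and Oeljeklaus [MO] proved it for all simply connected bounded domains of holomorphy in $\mathbb C^2$. They showed that $\mathbb C$ acts properly on the universal globalization $D^*$ of the induced local $\mathbb C$-action, and that $D^*\to D^*/\mathbb C$ is a trivial bundle over an open Riemann surface. Ganguly [Ga] recently extended the properness statement to $\mathbb R^{n-1}$-actions on suitable Stein $n$-manifolds. The non-Stein quotients in [MO, §5] all come from manifolds that are not simply connected.

**New results.** We settle all remaining dimensions. Let $\mathbb B$ be the unit ball of $\mathbb C^n$.

**Theorem A.** *Let $n\ge3$ and $0<\alpha<1$. There are a domain of holomorphy $D$ with $(1-\alpha)\mathbb B\subset D\subset(1+\alpha)\mathbb B$ and a proper $\mathbb R$-action on $D$ by holomorphic automorphisms with the following properties.*

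1. *$D$ is diffeomorphic to $\mathbb R^{2n}$, and $\overline D$ is homeomorphic to a closed ball.*
2. *$\partial D$ is $C^\infty$ and strongly pseudoconvex outside one point $p$, which is a peak point for $\mathcal O(D)\cap C(\overline D)$. The domain $D$ is hyperconvex and complete Kobayashi hyperbolic.*
3. *Every $\mathbb R$-invariant holomorphic function on $D$ is constant.*
4. *For every $t>0$, the manifold $D/t\mathbb Z$ is not Stein.*

Thus **the conjecture holds exactly when $n\le2$**. The exceptional point cannot be avoided. Without it, $D$ would be biholomorphic to the ball by the Wong–Rosay theorem, and [dFI] would apply.

A *long $\mathbb C^d$* is a complex manifold that is an increasing union of open copies of $\mathbb C^d$.

**Theorem B.** *The domain in Theorem A can be chosen so that $D^*$ is biholomorphic to $\mathbb C^n$, the $\mathbb C$-action on $D^*$ is free and proper, and $D^*/\mathbb C$ is a Kähler long $\mathbb C^{n-1}$ without non-constant holomorphic functions.*

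Kaliman [Ka] proved that every free algebraic $\mathbb C$-action on $\mathbb C^3$ is a translation in suitable coordinates. By Theorem B, the holomorphic analogue fails even for proper actions. Winkelmann [Wi] had constructed a proper algebraic action with non-Stein quotient on $\mathbb C^5$.

**Method.** We start with a long $\mathbb C^{n-1}$ without holomorphic functions, built as by Wold [W3] and Boc Thaler–Forstnerič [BF]. Over it we construct a strongly pseudoconvex bundle of half-planes, on which $\mathbb R$ acts by translation. The main difficulty is to embed this bundle as a *bounded* domain in $\mathbb C^n$. Proposition 4 does this one step at a time: the newly added part of the bundle is shrunk and attached to the old part through a thin neck. This is related in spirit to the exposing of boundary points in [DFW], but here the neck is formed along a complex hypersurface in the boundary.

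**Conventions.** Put $d=n-1\ge2$, and let $B_r\subset\mathbb C^d$ be the open ball of radius $r$ about $0$. An *embedding* is an injective holomorphic map between manifolds of equal dimension. "Near $K$" means "on a neighbourhood of $K$", psh means plurisubharmonic, and $\widehat K$ is the polynomial hull. All roots are principal branches.

Besides standard Stein theory, we use three results.

* **(W)** [W2, Theorem 1]. There is a domain in $\mathbb C^*\times\mathbb C$, biholomorphic to $\mathbb C^2$, that is Runge in $\mathbb C^*\times\mathbb C$ but not in $\mathbb C^2$.
* **(AL)** [AL, Theorem 2.1]. For $n\geq2$, an embedding of a ball of $\mathbb C^n$ into $\mathbb C^n$ with Runge image is a locally uniform limit of automorphisms of $\mathbb C^n$.
* **(P)** A compact $\mathcal O(M)$-convex set $K$ in a Stein manifold $M$ is the zero set of a smooth psh function $\rho\ge0$ on $M$ that is strictly psh outside $K$. This follows from [St, Theorem 1.3.8] after realizing $M$ as a closed submanifold of some $\mathbb C^N$.

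## 2. Fatou–Bieberbach maps and their lifts

Call an embedding $\theta:\mathbb C^d\to\mathbb C^d$ *admissible* if $\theta(0)=0$, $d\theta_0=\mathrm{id}$, and $\theta(\mathbb C^d)$ is a Runge domain in $\{\ell\ne0\}$ for some affine function $\ell$. For each such $\theta$, fix $\ell$ and an entire function $\phi$ with $e^\phi=\ell\circ\theta$. A *lift* of $\theta$ is an embedding of $\mathbb C\times\mathbb C^d$ into itself of the form
$$\iota(z,w)=\bigl(z+a+b\,\phi(w),\ \theta(w)\bigr),\qquad a,b>0. \tag{2.1}$$

**Lemma 1** (compare [BF]). *For every $r>0$ and $w\in\mathbb C^d$ there is an admissible $\theta$ such that $\theta(w)$ lies in the polynomial hull of $\theta(\overline B_r)$.*

*Proof.* Taking a product in (W) gives an embedding $\psi:\mathbb C^d\to\mathbb C^*\times\mathbb C^{d-1}$ whose image is Runge in the target but not in $\mathbb C^d$. By the Oka–Weil theorem, there is an $R$ such that the hull of $K=\psi(\overline B_R)$ is not contained in $\psi(\mathbb C^d)$. The set $\widehat K$ is connected and contains $\psi(0)$, so it meets $\psi(\partial B_{R'})$ for every $R'>0$.

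Hence there is a unitary map $U$ with $\psi(\frac Rr Uw)\in\widehat K$. Let $\theta$ be $\psi\circ\frac RrU$ followed by the affine map that normalizes its value and derivative at $0$. ∎

The next lemma is an explicit instance of the connection between rational convexity and positive closed forms found by Duval and Sibony [DS].

**Lemma 2.** *Let $\theta$ be admissible and $K=\theta(\overline B_r)\subset B_{r'}$. There is a smooth psh function $v_0$ near $\overline B_{r'}$, strictly psh outside $K$, such that $v_0\ge\log|\ell|$ near $K$, with equality there exactly on $K$.*

*Proof.* The set $K$ is holomorphically convex in $\{\ell\ne0\}$. Let $\rho$ be given by (P). Choose $C$ so that $q(w)=|w|^2-C$ satisfies $q<\log|\ell|-1$ on $K$. Choose $c>0$ with $\log(2c)<-C-2$. Then $|\ell|>2c$ on $K$.

Rescale $\rho$ so that $\rho<1$ on $\overline B_{r'+1}\cap\{|\ell|\ge c\}$. Let $\widetilde{\max}$ be a regularized maximum that equals the maximum when its arguments differ by at least $1$. On $B_{r'+1}$ put
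$$v_0=\widetilde{\max}(\log|\ell|+\rho,\ q)\ \text{ where }|\ell|>c,\qquad v_0=q\ \text{ where }|\ell|<2c.$$
On the overlap, $\log|\ell|+\rho<q-1$, so the definitions agree. Near $K$ we have $v_0=\log|\ell|+\rho$. Outside $K$, both arguments of $\widetilde{\max}$ are strictly psh. ∎

Although $\theta$ need not have Runge image in $\mathbb C^d$, its lifts map large balls to Runge domains.

**Lemma 3.** *For the lift (2.1), the domain $\iota(b\mathbb B)$ is Runge in $\mathbb C^n$.*

*Proof.* It suffices to show that $K=\iota(t\overline{\mathbb B})$ is polynomially convex for $0<t<b$. The entire function $e(z,w)=\ell(w)\exp((a-z)/b)$ satisfies $e\circ\iota=\exp(-z/b)$. Thus $\operatorname{Re}e>0$ on $K$, and hence on $\widehat K$.

It follows that $\widehat K\subset M:=\mathbb C\times\{\ell\ne0\}$. By Oka–Weil, $\widehat K$ is then the $\mathcal O(M)$-hull of $K$. This hull equals $K$, because $K$ is holomorphically convex in the Stein Runge domain $\iota(\mathbb C^n)=\mathbb C\times\theta(\mathbb C^d)$ of $M$. ∎

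## 3. The embedding step

Let $S=\{s\ne0:|\arg s|\le\pi/4\}\cup\{0\}$. For $\operatorname{Re}z>0$ put $\sigma(z,w)=(z^{-1/2},w)$. For a positive continuous function $u$ on $\overline B_r$, define
$$
\begin{aligned}
T(r,u)&=\{(z,w):|w|\le r,\ \operatorname{Re}z\ge u(w)\},\\
W(r,u)&=\sigma(T(r,u))\cup(\{0\}\times\overline B_r),\\
E(r,u)&=\{(s,w)\in W(r,u):s=0\text{ or }|w|=r\}.
\end{aligned}
$$
The set $W(r,u)\subset S\times\overline B_r$ is compact, and $0\in E(r,u)$. Call $(r,u)$ a *block* if $u$ is positive, smooth and strictly psh near $\overline B_r$.

**Proposition 4.** *Let $(r,u)$ be a block with sets $T,W,E$. Let $\theta$ be admissible with $\theta(\overline B_r)\subset B_{r'}$. Let $\eta>0$, and let $L$ be the compact set*
$$L=\{x\in T:\operatorname{dist}(\sigma(x),E)\ge\eta\}.$$
*Then there are a block $(r',u')$ with sets $T',W',E'$, a lift $\iota$ of $\theta$ with $b>1/\eta$, an embedding $G$ of a neighbourhood of $W'$ into $\mathbb C^n$, and a holomorphic function $\Lambda$ near $W'$ with $\operatorname{Re}\Lambda>0$, such that:*

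1. *$u'\circ\theta=u+a+b\operatorname{Re}\phi$ on $\overline B_r$; in particular $\iota(T)\subset T'$;*
2. *$|G\circ\sigma\circ\iota-\sigma|<\eta$ and $|\Lambda\circ\sigma\circ\iota|<\eta$ on $L$;*
3. *$\operatorname{dist}(G(x),E)<2\eta$ for all $x\in W'\setminus\sigma(\iota(L))$;*
4. *$|G|<\eta$ and $|\Lambda-1|<\eta$ on $E'$.*

As the parameters of the lift tend to infinity, $W'$ will degenerate into two pieces meeting along a complex hypersurface. One piece is $W$, and the other is a fixed compact set $Y$. We embed the two pieces compatibly and then show that injectivity persists before the limit.

*Proof.* Fix an absolute constant $c_0\in(0,\frac1{10})$ such that
$$\operatorname{Re}\bigl(\gamma^{-2}-(\gamma+\tau)^{-2}\bigr)\ge|\tau|/5\quad\text{if }|\gamma-1|\le c_0,\ \tau\in S,\ |\tau|\le3. \tag{3.1}$$
To see that it exists, note that $|1+\tau|^2\ge1+|\tau|$ on $S$. So for $\gamma=1$ the left side is at least $|\tau|/4$. Moreover,
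$$\frac{\gamma^{-2}-(\gamma+\tau)^{-2}}{\tau}=\frac{2\gamma+\tau}{\gamma^2(\gamma+\tau)^2}$$
is uniformly continuous on the range considered.

### Step 1. The set $Y$

Take $v_0$ from Lemma 2, and put
$$g=1+b_0\phi,\qquad v=1+b_0v_0,\qquad\gamma=g^{-1/2}.$$
Fix $b_0>0$ so small that $v>\frac12$ near $\overline B_{r'}$ and $|\gamma-1|<c_0$ on $\overline B_r$. We have $v\circ\theta=\operatorname{Re}g$ on $\overline B_r$. Set
$$Y=W(r',v),\qquad j(w)=(\gamma(w),\theta(w)),\qquad\Sigma=j(\overline B_r)\subset Y.$$
Write points near $Y$ as $y=(y_0,y')$. On $Y$ we have $|y_0|\le\sqrt2$.

*The set $Y$ is polynomially convex.* It lies in the compact convex set $Y^+=\{y:y_0\in S,\ |y_0|\le2,\ |y'|\le r'\}$. Consider
$$\psi_k(y)=|y_0|\exp\bigl(k(v(y')-\operatorname{Re}y_0^{-2})\bigr),$$
extended by $0$ where $y_0=0$. It is continuous on $S\times\overline B_{r'}$, because $\operatorname{Re}y_0^{-2}\ge0$ for $y_0\in S\setminus\{0\}$. On $Y^+$ it is therefore the uniform limit, as $t\downarrow0$, of the functions $\psi_k(y_0+t,y')$, which are psh near $Y^+$. Since $\psi_k\le2$ on $Y$, we get $\psi_k\le2$ on $\widehat Y\subset Y^+$. But $\psi_k\to\infty$ pointwise on $Y^+\setminus Y$. Hence $\widehat Y=Y$.

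Choose $r_1>r$ so close to $r$ that $\theta(\overline B_{r_1})\subset B_{r'}$, that $\operatorname{Re}g>0$ on $\overline B_{r_1}$, and that $v\circ\theta>\operatorname{Re}g$ on $\overline B_{r_1}\setminus\overline B_r$. Then $Y\cap j(\overline B_{r_1})=\Sigma$. On $V=\{\operatorname{Re}y_0>0,\ y'\in\theta(B_{r_1})\}$ define
$$\zeta(y)=y_0^{-2}-g(\theta^{-1}(y')).$$
This function is a submersion with zero set $j(B_{r_1})$, and $\operatorname{Re}\zeta\ge0$ on $Y\cap V$.

Take a Stein neighbourhood $\Omega$ of $Y$ that misses $j(\partial B_{r_1})$. Then $Z=\Omega\cap j(B_{r_1})$ is a closed complex hypersurface in $\Omega$. Solving a Cousin problem and applying Cartan's extension theorem, we obtain:

* $f\in\mathcal O(\Omega\setminus Z)$ such that $f-1/\zeta$ extends holomorphically to $\Omega\cap V$;
* a holomorphic map $\beta:\Omega\to\mathbb C^d$ with $\beta(j(w))=w$ whenever $j(w)\in Z$.

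Since $\operatorname{Re}(1/\zeta)\ge0$ on $(Y\cap V)\setminus\Sigma$, the function $\operatorname{Re}f$ is bounded below on $Y\setminus\Sigma$. Adding a constant, we may assume
$$Y\setminus\Sigma\subset\Omega_+:=\{y\in\Omega\setminus Z:\operatorname{Re}f(y)>0\}.$$

### Step 2. Compatible embeddings of $W$ and $Y$

For $N>0$, the map
$$\Theta(\lambda,w)=e^{-N\lambda}\,\theta(\lambda w)/\lambda$$
extends holomorphically to $\mathbb C\times\mathbb C^d$, with $\Theta(0,w)=w$. It is injective in $w$ for each $\lambda$. For $|\lambda|\le1$ and $|w|\le r$, we have $|\theta(\lambda w)/\lambda|\le r(1+C|\lambda|)$ for some constant $C$. Also, $\operatorname{Re}\lambda\ge|\lambda|/\sqrt2$ on $S$. So we can fix $N$ so large that, with $\kappa=e^{-N}$,
$$\kappa r'<\eta,\qquad|\Theta(\lambda,w)|\le r\quad(\lambda\in S,\ |\lambda|\le1,\ |w|\le r). \tag{3.2}$$

For $M>0$, the function $\lambda(s)=1/(1+Ms)$ maps $S$ into $\{\lambda\in S:0<|\lambda|\le1\}$. The map
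$$H_0(s,w)=\bigl(s,\Theta(\lambda(s),w)\bigr)$$
is an embedding near $W$. Fix $M$ so large that
$$|\lambda(s)|<\eta,\qquad|H_0-\mathrm{id}|<\eta\qquad\text{on }W\cap\{|s|\ge\eta\}\supset\sigma(L). \tag{3.3}$$
If $x=(s,w)\in W$ and $\operatorname{dist}(x,E)\le\eta$, then $\operatorname{dist}(H_0(x),E)<2\eta$. This follows from (3.3) when $|s|\ge\eta$, and from (3.2) when $|s|<\eta$.

For $\delta>0$ put
$$H(s,w)=H_0(s,w)+(\delta\gamma(w),0),\qquad A(y)=(\delta y_0,\kappa y').$$
Then $H(0,w)=A(j(w))$. We claim that the following hold for small $\delta$.

**(a)** $H$ is an embedding near $W$. We have $|H-\mathrm{id}|<\eta$ on $\sigma(L)$ and $|A|<\eta$ on $Y$. If $x\in W$ and $\operatorname{dist}(x,E)\le\eta$, then $\operatorname{dist}(H(x),E)<2\eta$.

**(b)** If $(s,w)\in W$ and $s\ne0$, then $H(s,w)\notin A(Y)$.

**(c)** For $w\in\overline B_r$, the number
$$\mu(w)=-d\zeta_{j(w)}\bigl(A^{-1}\partial_sH(0,w)\bigr)$$
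is non-zero and satisfies $|\arg\mu(w)|<\pi/4$.

Property (a) follows from the choices above by compactness.

For (b), suppose $H(s,w)=A(y)$ with $y\in Y$. Put $\tau=s/\delta\in S\setminus\{0\}$. The first coordinates give $y_0=\gamma(w)+\tau$, so $y_0\ne0$ and $|\tau|\le3$. The other coordinates give $|y'-\theta(w)|\le C_1|s|$, with $C_1$ independent of $\delta$. Since $v$ is Lipschitz on $\overline B_{r'}$,
$$\operatorname{Re}(\gamma(w)+\tau)^{-2}\ge v(y')\ge\operatorname{Re}\gamma(w)^{-2}-C_2\delta|\tau|,$$
with $C_2$ independent of $\delta$. This contradicts (3.1) once $C_2\delta<1/5$.

For (c), the vector $\partial_sH(0,w)$ is independent of $\delta$ and has first component $1$. Hence
$$\mu(w)=2\gamma(w)^{-3}/\delta+O(1)$$
uniformly in $w$ as $\delta\to0$. Since $|\arg\gamma^{-3}|<\pi/8$, this proves (c).

Fix such a $\delta$, and define a holomorphic map on $\Omega\times\{s\ne-1/M\}$ by
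$$\Phi(y,s)=A(y)+\bigl(s,\ \Theta(\lambda(s),\beta(y))-\Theta(1,\beta(y))\bigr).$$
It satisfies
$$\Phi(y,0)=A(y),\qquad\Phi(j(w),s)=H(s,w)\quad\text{for }w\text{ near }\overline B_r. \tag{3.4}$$
By (a) and (b), $\Phi$ is injective on the compact set
$$\Gamma=(Y\times\{0\})\cup\{(j(w),s):(s,w)\in W\}.$$

### Step 3. Opening the neck

Choose a positive smooth function $\tilde u$ on $\mathbb C^d$ that equals $u\circ\theta^{-1}$ near $\theta(\overline B_r)$. For $\varepsilon>0$ put
$$Y_\varepsilon=W(r',v+\varepsilon\tilde u)\subset Y\setminus\Sigma.$$
Then
$$\operatorname{Re}\zeta(y)\ge\varepsilon\tilde u(y')\quad\text{on }Y_\varepsilon\cap V. \tag{3.5}$$
On $\Omega_+$ define
$$s_\varepsilon=(\varepsilon f)^{1/2},\qquad G_\varepsilon(y)=\Phi(y,s_\varepsilon(y)).$$
The function $s_\varepsilon$ takes values in $S\setminus\{0\}$.

**Claim 1.** *If $\varepsilon\to0$ along a sequence and $y_\varepsilon\in Y_\varepsilon$, then a subsequence of $(y_\varepsilon,s_\varepsilon(y_\varepsilon))$ converges to a point of $\Gamma$.*

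We may assume $y_\varepsilon\to y\in Y$. If $y\notin\Sigma$, then $s_\varepsilon(y_\varepsilon)\to0$. If $y=j(w)\in\Sigma$, then
$$s_\varepsilon(y_\varepsilon)^2=\varepsilon/\zeta(y_\varepsilon)+O(\varepsilon). \tag{3.6}$$
By (3.5), the sequence $s_\varepsilon(y_\varepsilon)$ is bounded, and every non-zero limit point $s$ satisfies $\operatorname{Re}s^{-2}\ge u(w)$. Thus $(s,w)\in W$, which proves the claim.

**Claim 2.** *For all small $\varepsilon$, the map $G_\varepsilon$ is an embedding near $Y_\varepsilon$.*

Suppose not. Along a sequence $\varepsilon\to0$ there are then distinct points $y_1,y_2\in\Omega_+$, as close to $Y_\varepsilon$ as we wish, with $G_\varepsilon(y_1)=G_\varepsilon(y_2)$. Put $s_i=s_\varepsilon(y_i)$. Choose the points so that $(y_i,s_i)$ is within $\varepsilon$ of the graph of $s_\varepsilon$ over $Y_\varepsilon$.

By Claim 1 and the injectivity of $\Phi$ on $\Gamma$, we may assume that both sequences $(y_i,s_i)$ converge to the same point $(y,s)\in\Gamma$. We may also assume that
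$$\frac{(y_1-y_2,\ s_1-s_2)}{|(y_1-y_2,\ s_1-s_2)|}\longrightarrow(\xi,\nu)\in\mathbb C^n\times\mathbb C.$$
The limit is a unit vector, and
$$d\Phi_{(y,s)}(\xi,\nu)=0. \tag{3.7}$$

*Case 1: $y\notin\Sigma$.* Near $y$, the function $s_\varepsilon$ and its derivative are $O(\sqrt\varepsilon)$. Thus $s=0$ and $\nu=0$. Now (3.7) gives $A\xi=0$, a contradiction.

In the other two cases, $y=j(w)\in\Sigma$. The function $1/f$ extends holomorphically near $y$, and $d(1/f)_y=d\zeta_y$. Since $1/f(y_i)=\varepsilon s_i^{-2}$,
$$\frac1{f(y_1)}-\frac1{f(y_2)}=-q_\varepsilon(s_1-s_2),\qquad q_\varepsilon=\varepsilon\,s_1^{-1}s_2^{-1}(s_1^{-1}+s_2^{-1}). \tag{3.8}$$
The last three factors of $q_\varepsilon$ lie in $S\setminus\{0\}$. Therefore
$$|\arg q_\varepsilon|\le3\pi/4. \tag{3.9}$$

*Case 2: $y=j(w)$ and $s\ne0$.* Here $q_\varepsilon\to0$, so (3.8) gives $d\zeta_y(\xi)=0$. Thus $\xi=dj_w(\omega)$ for some $\omega\in\mathbb C^d$. By (3.4) and (3.7), $dH_{(s,w)}(\nu,\omega)=0$. This contradicts (a).

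*Case 3: $y=j(w)$ and $s=0$.* By (3.4), equation (3.7) reads
$$A\xi+\nu\,\partial_sH(0,w)=0.$$
Hence $\nu\ne0$ and $d\zeta_y(\xi)=\mu(w)\nu$. Then (3.8) gives $q_\varepsilon\to-\mu(w)$. This contradicts (c) and (3.9), and Claim 2 follows.

### Step 4. Rescaling

Let $R_\varepsilon(s,w)=(s/\sqrt\varepsilon,w)$, and set
$$u'=v/\varepsilon+\tilde u,\qquad\iota(z,w)=(z+g(w)/\varepsilon,\ \theta(w)),$$
$$G=G_\varepsilon\circ R_\varepsilon,\qquad\Lambda=\lambda\circ s_\varepsilon\circ R_\varepsilon.$$
We check the assertions for small $\varepsilon$.

The function $\tilde u$ is strictly psh near $\theta(\overline B_r)$. The function $v$ is psh, and strictly psh outside that set. Hence $(r',u')$ is a block. The map $\iota$ is a lift with $a=1/\varepsilon$ and $b=b_0/\varepsilon>1/\eta$, and (1) holds. Since $R_\varepsilon(W')=Y_\varepsilon$, the map $G$ is an embedding near $W'$, and $\operatorname{Re}\Lambda>0$ there.

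*Assertion (2).* For $(z,w)\in L$, the point
$$R_\varepsilon\sigma\iota(z,w)=\bigl((g(w)+\varepsilon z)^{-1/2},\theta(w)\bigr)$$
tends uniformly to $j(w)$. At this point $\zeta=\varepsilon z$, so $s_\varepsilon\to z^{-1/2}$ uniformly by (3.6). Thus $G\sigma\iota\to H\sigma$ and $\Lambda\sigma\iota\to\lambda(z^{-1/2})$ uniformly on $L$. Now use (a) and (3.3).

*Assertion (4).* The set $R_\varepsilon(E')$ lies in $E(r',v)$, a fixed compact subset of $Y\setminus\Sigma$. On this set $s_\varepsilon\to0$, $G_\varepsilon\to A$ and $\lambda(s_\varepsilon)\to1$ uniformly. Again use (a).

*Assertion (3).* Suppose that along a sequence $\varepsilon\to0$ there are points $y_\varepsilon\in Y_\varepsilon\setminus R_\varepsilon\sigma\iota(L)$ with $\operatorname{dist}(G_\varepsilon(y_\varepsilon),E)\ge2\eta$. Pass to a limit $(y,s)\in\Gamma$ as in Claim 1. Since $|A|<\eta$ on $Y$ and $0\in E$, we must have $s\ne0$. So $y=j(w)$, and (a) gives $\operatorname{dist}((s,w),E)>\eta$. In particular $|w|<r$.

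By (3.5) and (3.6), the points
$$x_\varepsilon=\bigl(\zeta(y_\varepsilon)/\varepsilon,\ \theta^{-1}(y'_\varepsilon)\bigr)$$
eventually lie in $T$, and $\sigma(x_\varepsilon)\to(s,w)$. So they eventually lie in $L$. But $y_\varepsilon=R_\varepsilon\sigma\iota(x_\varepsilon)$, a contradiction. ∎

## 4. The construction

### 4.1. The base

Let $(w_k)_{k\ge0}$ be dense in $\mathbb C^d$. Choose admissible maps $\theta_k$ successively so that $\theta_k\circ\dots\circ\theta_0(w_k)$ lies in the polynomial hull of $\theta_k\circ\dots\circ\theta_0(\overline B_1)$. Lemma 1 allows this, because at each stage the image of $\overline B_1$ contains a ball about $0$.

Let $X=\bigcup_kX_k$, where $X_k=\mathbb C^d$ is included in $X_{k+1}$ by $\theta_k$. Every $f\in\mathcal O(X)$ satisfies $|f(w_k)|\le\max_{\overline B_1}|f|$ in the chart $X_0$. By Liouville's theorem and the identity principle,
$$\mathcal O(X)=\mathbb C. \tag{4.1}$$

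### 4.2. Initial data

Put $\alpha_0=\alpha/3$, $u_0(w)=1+|w|^2$ and $\mathcal C(s,w)=(1-2s^2,2s^2w)$. The Cayley map $\mathcal C\circ\sigma$ sends $\{\operatorname{Re}z>u_0(w)\}$ biholomorphically onto $\mathbb B$. Let
$$Q=(\mathcal C\circ\sigma)^{-1}\bigl((1-\alpha_0)\overline{\mathbb B}\bigr).$$
Choose $r_0,c>0$ so that $|w|<r_0$ and $\operatorname{Re}z-u_0(w)>c$ on $Q$. Choose radii $r_k$ such that $\theta_k(\overline B_{r_k})\subset B_{r_{k+1}}$ and the balls $B_{r_k}\subset X_k$ exhaust $X$.

For small $\delta_0>0$, the map $F_0(s,w)=\mathcal C(s+\delta_0,w)$ is an embedding near $W_0=W(r_0,u_0)$, and $|F_0-\mathcal C|<\alpha_0$ on $W_0$. Put
$$h_0=1,\qquad C_0=\emptyset,\qquad O_0=(1+\alpha_0)\mathbb B\times\{\operatorname{Re}>0\},\qquad\Psi_0=\mathrm{id}_{\mathbb C^n}.$$

### 4.3. The induction

We construct blocks $(r_k,u_k)$ with sets $T_k,W_k,E_k$, and lifts $\iota_k$ of $\theta_k$ satisfying Proposition 4(1). Let $P_k$ be a copy of $\mathbb C^n$, included in $P_{k+1}$ by $\iota_k$. We regard $T_k\subset P_k$ also as a subset of $W_k$, by means of $\sigma$. With these identifications,
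$$T_k\subset T_{k+1}\setminus E_{k+1}.$$

At the same time we construct:

* holomorphic maps $J_k=(F_k,h_k)$ from a neighbourhood of $W_k$ to $\mathbb C^n\times\mathbb C$, with $F_k$ an embedding;
* increasing compact sets $C_k\subset W_k\setminus E_k$;
* points $p_k\in\mathbb C^n$ and open sets $O_k=(p_k+2^{-k}\mathbb B)\times\{\operatorname{Re}>k\}$, for $k\ge1$;
* biholomorphisms $\Psi_k:P_k\to\mathbb C^n$ and increasing compact sets $K_k\subset P_k$.

They will satisfy
$$J_k(W_k\setminus C_i)\Subset O_i\quad(0\le i\le k), \tag{4.2}$$
$$|J_{k+1}-J_k|<\alpha_02^{-k-1}\quad\text{on }C_k\cup Q, \tag{4.3}$$
$$|\Psi_{k+1}-\Psi_k|<2^{-k-1}\quad\text{on }K_k. \tag{4.4}$$

Condition (4.2) holds for $k=0$. Suppose stage $k$ has been reached. Let $K_k\subset P_k$ be a closed ball about the origin that contains $K_{k-1}$ (if $k>0$), the set $\Psi_k^{-1}((k+2)\overline{\mathbb B})$, and the balls $k\overline{\mathbb B}$ of all the charts $P_0,\dots,P_k$.

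Apply Proposition 4 to $(r_k,u_k)$, $\theta_k$ and $r_{k+1}$. Take $\eta$ so small that $C_k\cup Q\subset L$ and $K_k\subset\eta^{-1}\mathbb B$. This gives $u_{k+1}$, $\iota_k$, $G$ and $\Lambda$. Set
$$F_{k+1}=F_k\circ G,\qquad h_{k+1}=h_k\circ G+\Lambda,\qquad p_{k+1}=F_k(0).$$
We verify the conditions, decreasing $\eta$ if necessary.

By assertions (2) and (3) of the proposition, $G(W_{k+1})$ lies within $2\eta$ of $W_k$. So $J_{k+1}$ is defined near $W_{k+1}$, and $F_{k+1}$ is an embedding. Assertion (2) also gives (4.3).

Let $i\le k$. Since $E_k\subset W_k\setminus C_i$, assertions (2) and (3) show that $G(W_{k+1}\setminus C_i)$ lies within $2\eta$ of $W_k\setminus C_i$. By uniform continuity, its image under $J_k$ is relatively compact in $O_i$. Adding the bounded function $\Lambda$, which has positive real part, preserves this. So (4.2) holds at stage $k+1$ for $i\le k$.

Since $0\in E_k$, condition (4.2) gives $\operatorname{Re}h_k(0)>k$. Assertion (4) therefore gives $J_{k+1}(E_{k+1})\subset O_{k+1}$. Hence (4.2) holds for $i=k+1$ with any sufficiently large compact set $C_{k+1}\subset W_{k+1}\setminus E_{k+1}$. Choose $C_{k+1}$ to contain $C_k$ and, for each $i\le k$, the set $T_i\cap\{|z|\le k\}$ taken in the chart $P_i$.

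Finally, by Lemma 3 and (AL), $\iota_k$ is a uniform limit near $K_k$ of automorphisms $\chi$ of $\mathbb C^n$. For these, $\chi^{-1}\circ\iota_k\to\mathrm{id}$ uniformly on $K_k$. Thus $\Psi_{k+1}=\Psi_k\circ\chi^{-1}$ satisfies (4.4) for a suitable $\chi$. This use of (AL) follows Wold [W1]. The induction is complete.

## 5. Proof of Theorems A and B

**The total space.** Let $P=\bigcup_kP_k$. The actions $t\cdot(z,w)=(z+it,w)$, $t\in\mathbb C$, commute with the lifts. They make $P$ a holomorphic principal $\mathbb C$-bundle $\pi:P\to X$. In particular, $\mathbb C$ acts freely and properly on $P$.

Every compact subset of $P$ lies in some $K_k$. By (4.4), the maps $\Psi_k$ converge locally uniformly to a map $\Psi:P\to\mathbb C^n$ with
$$|\Psi\circ\Psi_k^{-1}-\mathrm{id}|<1\quad\text{on }(k+2)\overline{\mathbb B}.$$
By Rouché's theorem, $\Psi(P)\supset(k+1)\mathbb B$ for every $k$. Thus $\Psi$ is surjective, and so non-degenerate. By Hurwitz's theorem, a non-degenerate limit of embeddings is an embedding. Hence $P\cong\mathbb C^n$.

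**The half-plane bundle.** By Proposition 4(1), the functions $\operatorname{Re}z-u_k(w)$ over $B_{r_k}$ fit together to a smooth function $\varrho$ on $P$. The function $-\varrho$ is psh, and
$$\varrho(t\cdot x)=\varrho(x)-\operatorname{Im}t.$$
The forms $i\partial\bar\partial u_k$ likewise define a Kähler form on $X$. Put
$$T_\infty=\{\varrho\ge0\}=\bigcup_kT_k,\qquad U=\{\varrho>c\}.$$
The domain $U$ is $\mathbb R$-invariant, and $\mathbb R$ acts properly on it. Its boundary in $P$ is smooth and strongly pseudoconvex, since each $u_k$ is strictly psh.

The manifold $X$ is exhausted by smoothly embedded closed balls, each in the interior of the next. By the disc theorem of differential topology, $X$ is diffeomorphic to $\mathbb R^{2d}$. The bundle $P$ has a smooth section, which we can translate into $\{\varrho=c\}$. Therefore $\overline U$ is diffeomorphic to a closed half-space of $\mathbb R^{2n}$.

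**The bounded realization.** Every compact subset of $T_\infty$ lies in some $C_k$. By (4.3), the maps $J_k$ converge uniformly on compact sets to a map $(F,h)$ on $T_\infty$, holomorphic on $\{\varrho>0\}$.

On $Q\subset U$ we have $|F-\mathcal C\circ\sigma|<2\alpha_0$. Rouché's theorem gives $F(U)\supset(1-\alpha)\mathbb B$. By Hurwitz's theorem, $F$ is an embedding of the connected open set $\{\varrho>0\}$, which contains $\overline U$.

By (4.2), $(F,h)$ maps $T_\infty\setminus C_i$ into $\overline O_i$. The case $i=0$ gives $|F|\le1+\alpha_0$ and $\operatorname{Re}h\ge0$. Letting $i\to\infty$ gives a point $p\in\mathbb C^n$ such that
$$F(x)\to p,\qquad\operatorname{Re}h(x)\to+\infty \tag{5.1}$$
as $x$ leaves every compact subset of $T_\infty$.

We have $p\notin F(\{\varrho>0\})$. Otherwise, by (5.1) and the continuity of $F^{-1}$ near $p$, a sequence tending to infinity in $\overline U$ would converge to $F^{-1}(p)$.

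Set
$$D=F(U),$$
and transport the action and the functions $\varrho,h$ by $F$. Then $(1-\alpha)\mathbb B\subset D\subset(1+\alpha)\mathbb B$.

**Assertion 1.** The domain $D\cong U$ is diffeomorphic to $\mathbb R^{2n}$. By (5.1), $F$ extends to a continuous bijection from the one-point compactification of $\overline U$ onto $\overline D=F(\overline U)\cup\{p\}$. That compactification is a closed ball.

**Assertion 2.** Since $F$ is an embedding near $\overline U$, the boundary of $D$ is smooth and strongly pseudoconvex at every point of $F(\partial U)=\partial D\setminus\{p\}$.

The function $h/(h+1)$ has modulus less than $1$ on $\overline D\setminus\{p\}$ and tends to $1$ at $p$. It is therefore a peak function at $p$. The function
$$\max\left\{c-\varrho,\ \Bigl|\frac h{h+1}\Bigr|-1\right\}$$
is continuous, negative and psh on $D$, and tends to $0$ at $\partial D$. Thus $D$ is hyperconvex, and in particular a domain of holomorphy. Every boundary point has a local holomorphic peak function, so $D$ is complete hyperbolic [Ko, §4.1].

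**Assertion 3.** An $\mathbb R$-invariant holomorphic function on $U$ is constant on each half-plane $U\cap\pi^{-1}(x)$. It descends through the surjective submersion $U\to X$ to a holomorphic function on $X$. By (4.1) it is constant.

**Assertion 4.** Two distinct fibres of $U/t\mathbb Z\to X$ are disjoint closed complex submanifolds, each invariant under the circle $\mathbb R/t\mathbb Z$. If $U/t\mathbb Z$ were Stein, some holomorphic function would equal $0$ on one fibre and $1$ on the other. Its average over the circle would lift to a non-constant invariant holomorphic function on $U$. This contradicts assertion 3 and proves Theorem A.

Finally, every $\mathbb C$-orbit in $P$ meets $U$ in a non-empty connected set. By the orbit-connectedness criterion [MO, Lemma 2.1], $P$ is the universal globalization of $U\cong D$. We have shown that $P\cong\mathbb C^n$, that the action is free and proper, and that $P/\mathbb C=X$ is a Kähler long $\mathbb C^{n-1}$ satisfying (4.1). This proves Theorem B. ∎

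**Remark.** In our example all orbits accumulate only at $p$. Theorem 5 of the preprint [Ch] asserts that the quotient is Stein in such a situation. Its proof (see §3.4 there) takes the image in the quotient of a relatively compact pseudoconvex subdomain to be locally Stein. However, the preimage of that image is a union of overlapping translates, which need not be locally pseudoconvex. The assertion already fails for the Reinhardt domain of [MO, §5.2], whose orbits accumulate only at the origin and whose quotient is a punctured cusp singularity.

## References

[AL] E. Andersén, L. Lempert, *On the group of holomorphic automorphisms of $\mathbb C^n$*, Invent. Math. 110 (1992).

[BF] L. Boc Thaler, F. Forstnerič, *A long $\mathbb C^2$ without holomorphic functions*, Anal. PDE 9 (2016).

[Ch] B.-Y. Chen, *Properly discontinuous actions on bounded domains*, arXiv:0804.0493.

[dFI] C. de Fabritiis, A. Iannuzzi, *Quotients of the unit ball of $\mathbb C^n$ for a free action of $\mathbb Z$*, J. Anal. Math. 85 (2001).

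[DFW] K. Diederich, J. E. Fornæss, E. F. Wold, *Exposing points on the boundary of a strictly pseudoconvex or a locally convexifiable domain of finite 1-type*, J. Geom. Anal. 24 (2014).

[DS] J. Duval, N. Sibony, *Polynomial convexity, rational convexity, and currents*, Duke Math. J. 79 (1995).

[Ga] S. Ganguly, *Nontrivial expanding Kähler–Ricci solitons and automorphism groups of Stein domains*, arXiv:2611.31020.

[He] P. Heinzner, *Geometric invariant theory on Stein spaces*, Math. Ann. 289 (1991).

[Ka] S. Kaliman, *Free $\mathbb C_+$-actions on $\mathbb C^3$ are translations*, Invent. Math. 156 (2004).

[Ko] S. Kobayashi, *Hyperbolic Complex Spaces*, Springer, 1998.

[Mi] C. Miebach, *Quotients of bounded homogeneous domains by cyclic groups*, arXiv:0803.4476.

[MO] C. Miebach, K. Oeljeklaus, *On proper $\mathbb R$-actions on hyperbolic Stein surfaces*, Doc. Math. 14 (2009); arXiv:0906.3395.

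[St] E. L. Stout, *Polynomial Convexity*, Birkhäuser, 2007.

[Vi] S. Vitali, *Quotients of the crown domain by a proper action of a cyclic group*, arXiv:1208.1304.

[Wi] J. Winkelmann, *On free holomorphic $\mathbb C$-actions on $\mathbb C^n$ and homogeneous Stein manifolds*, Math. Ann. 286 (1990).

[W1] E. F. Wold, *Fatou–Bieberbach domains*, Internat. J. Math. 16 (2005).

[W2] E. F. Wold, *A Fatou–Bieberbach domain in $\mathbb C^2$ which is not Runge*, Math. Ann. 340 (2008); arXiv:math/0702195.

[W3] E. F. Wold, *A long $\mathbb C^2$ which is not Stein*, Ark. Mat. 48 (2010).
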